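\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\begin{abstract}
We prove that a rigidly rotating self-gravitating fluid whose free surface is a spheroid about the axis of rotation is a homogeneous Maclaurin spheroid. The angular velocity is any nonzero number and the density is any nondecreasing function of the pressure. The conclusion persists if the spheroid is only an equipotential surface enclosing the fluid. Applications include gaseous stars, layered planets and the normal gravity field of geodesy.
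\end{abstract}

\title[Spheroidal level surfaces]{Spheroidal level surfaces and homogeneity for rotating fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A homogeneous self-gravitating fluid can rotate rigidly in the shape of an oblate spheroid. This is Maclaurin's theorem, see \cite{Ch}. For a heterogeneous fluid the level surfaces cannot all be ellipsoids, by the work of Hamy \cite{Ha}, Volterra \cite{Vo}, Pizzetti \cite{Pi} and Wavre \cite{Wa}. Their theorem does not decide whether the free surface alone can be a spheroid, with inner level surfaces of unknown shape. We show that it cannot, whenever the density does not decrease with the pressure.

We write $x=(x_1,x_2,z)$ and $r=(x_1^2+x_2^2)^{1/2}$, and choose units with $4\pi G=1$. A bounded, compactly supported density $\rho\ge0$ which rotates about the $z$ axis with angular velocity $\omega$ has the potential
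\begin{equation}\label{W}
W=V+\tfrac12\omega^2r^2+\mathrm{const},\qquad V(x)=\int\frac{\rho(y)}{4\pi|x-y|}\,dy .
\end{equation}
Thus $W\in C^1(\R^3)$, its second derivatives are locally square integrable, and $\Delta W=2\omega^2-\rho$.

\begin{defn}\label{figure}
We call $\rho$ a figure of equilibrium occupying the nonempty bounded open set $B$ if $\rho=0$ outside $B$ and there are $t_0\in\R$ and a nondecreasing function $f:(t_0,\infty)\to(0,\infty)$ such that
\[
W=t_0\ \text{ on }\partial B,\qquad W>t_0\ \text{ and }\ \rho=f(W)\ \text{ in }B .
\]
\end{defn}

This is the integrated form of the hydrostatic equation $\nabla P=\rho\nabla W$. Indeed, let $B$ be connected, let the pressure $P$ be positive in $B$ and zero on $\partial B$, and let $\rho=\varrho(P)$ with $\varrho$ positive and nondecreasing. Then $W$ differs from the enthalpy $\int_0^Pdp/\varrho(p)$ by a constant.

Throughout the paper $a,b>0$ and
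\[
\Omega=\Big\{\frac{r^2}{a^2}+\frac{z^2}{b^2}<1\Big\}.
\]

\begin{theorem}\label{thm1}
Let $\omega\neq0$ and let $\rho$ be a figure of equilibrium occupying $\Omega$. Then $b<a$ and $\rho$ is constant almost everywhere in $\Omega$. In other words, the figure is a Maclaurin spheroid.
\end{theorem}

The rotation need not be slow, no symmetry of the density is assumed, and $f$ may have infinitely many jumps.

\begin{rem}
In geodesy this assertion is associated with Ledersteger \cite{Le}. The arguments for it that we know rest on expansions in the flattening, see Moritz \cite{Mo}. Makino \cite[Section 3]{Ma1}, \cite[Section 1]{Ma2} points out that the classical theorem says nothing about an individual level surface, and he expects that the vacuum boundary of a rotating polytrope is never an ellipsoid. Theorem \ref{thm1} confirms this in his axisymmetric setting. The assertion about the boundary alone is quoted as classical in the earlier paper \cite{KMO}, with a reference to a passage of \cite{Ta} which we have not checked. All exact proofs known to us assume that the inner level surfaces are ellipsoids as well.
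\end{rem}

The spheroid does not have to be the surface of the fluid.

\begin{theorem}\label{thm2}
Let $\omega\ne0$ and let $\rho$ be a figure of equilibrium occupying a set $B\subset\Omega$. If $W$ is constant on $\partial\Omega$, then $B=\Omega$ and the figure is a Maclaurin spheroid.
\end{theorem}

Both results follow from a statement in which $f$ is allowed to vanish.

\begin{theorem}\label{thm3}
Let $\omega\neq0$, let $f:\R\to[0,\infty)$ be bounded and nondecreasing, and let $\rho$ and $W$ be related by \eqref{W}. Suppose that
\begin{enumerate}[(i)]
\item $\rho=f(W)$ in $\Omega$, $\rho=0$ outside $\Omega$, and $\int\rho>0$;
\item $W=0$ on $\partial\Omega$.
\end{enumerate}
Then $b<a$, $W>0$ in $\Omega$, and $f$ is a positive constant on $(0,\max_{\overline\Omega}W)$.
\end{theorem}

The proof is based on the substitution $z=i\tau$. Since $f$ is rough, $W$ is not analytic in $z$. Its level curves in a meridian plane are analytic, however, by a theorem of Koch and Nadirashvili \cite{KN}. We continue each of them separately and obtain a real solution of a semilinear wave equation with the same $f$. The spheroid becomes a hyperbola, which is characteristic at one point. Monotonicity of $f$ and positivity of the wave propagator show that the inner level curves remain noncharacteristic in the past of this point, and this allows us to continue the solution all the way to it. There the exterior field has a singularity. Its strength determines the density at the surface, which turns out to be the mean density.

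Continuing solutions of analytic elliptic equations by solving hyperbolic problems is an idea of Lewy \cite{Lw}, see also Garabedian \cite{Ga}. The relation between complex characteristic points and singularities of exterior potentials is well known in the linear theory, see \cite{KL}. Propagation of analyticity for analytic hyperbolic systems is treated by Alinhac and M\'etivier \cite{AM}. We prove the variant needed here, where $f$ is rough.

Section \ref{sec:ex} contains applications. Symmetry and two inequalities for the normals of the level surfaces are established in Section \ref{sec:real}. We set up the continuation in Section \ref{sec:cont}, carry it out in Section \ref{sec:est}, and prove the three theorems in Section \ref{sec:end}. We write $\varphi^-=\max(-\varphi,0)$.

\section{Examples}\label{sec:ex}

\subsection{Gaseous stars}

For a polytrope $P=K\rho^\gamma$ with $\gamma>1$ the function $f$ is a multiple of $(t-t_0)^{1/(\gamma-1)}$. The density tends to zero at the boundary, as it does for the equation of state of white dwarfs. By Theorem \ref{thm1} no rigidly rotating star of this kind occupies $\Omega$. There is also a local version.

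\begin{cor}
Let $\omega\neq0$ and let $\rho$ be a figure of equilibrium such that $\partial B$ is connected and $\nabla W\neq0$ on $\partial B$. If $\partial B$ contains a nonempty relatively open subset of $\partial\Omega$, then the figure is a Maclaurin spheroid.
\end{cor}

\begin{proof}
Near $\partial B$ we have $B=\{W>t_0\}$, and hence $\rho=f(W)$ if $f$ is extended by zero. By Proposition \ref{KN} below, $\partial B$ is a compact connected analytic surface. The polynomial defining $\partial\Omega$ vanishes on an open part of it, hence on all of it. Thus $B=\Omega$ and Theorem \ref{thm1} applies.
\end{proof}

\subsection{Layered planets}

A step function $f$ describes homogeneous layers, with the heavier ones inside. It is known that there is no such equilibrium with two or more layers if all interfaces and the surface are spheroids, see \cite{Ha,Po}. By Theorem \ref{thm1} no choice of the inner interfaces can make the outer surface a spheroid about the axis of rotation.

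\subsection{The normal gravity field}

Given $a>b$, $\omega\ne0$ and a mass $M$, there is a unique exterior field of mass $M$ for which $\partial\Omega$ is a level surface of $W$. This is the normal field of Pizzetti and Somigliana, see \cite[Chapter 2]{HM}. Let $c=(a^2-b^2)^{1/2}$ and $e=c/a$. Theorem \ref{thm2} and Maclaurin's formula \cite{Ch} give the following.

\begin{cor}
The normal field is generated by a figure of equilibrium contained in $\Omega$ with angular velocity $\omega$ if and only if
\[
\omega^2=\frac{3M}{8\pi c^3}\Big((3-2e^2)\arcsin e-3e\sqrt{1-e^2}\Big).
\]
In this case the figure is unique.
\end{cor}

\subsection{The role of the assumptions}

For $\omega=0$ spherical stars are counterexamples to Theorem \ref{thm1}. Heterogeneous spheroids also exist if each layer may have its own angular velocity, see \cite{BBM}. We do not treat triaxial ellipsoids: Step 3 in the proof of Proposition \ref{apriori} requires a wave equation in one space variable.

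\section{Symmetry and oblateness}\label{sec:real}

From here until the end of Subsection \ref{sub:proof} we work under the assumptions of Theorem \ref{thm3}. The first lemma combines Lichtenstein's symmetry theorem \cite{Li} with the method of moving planes \cite{GNN}. We include the proof since $f$ may be discontinuous.

\begin{lemma}\label{sym}
The function $W$ depends only on $(r,z)$, is even in $z$ and is positive in $\Omega$. Moreover:
\begin{enumerate}[(i)]
\item on every bounded subset of $\{z>0\}$ we have $-W_z\ge\delta z$ for some $\delta>0$;
\item $\nabla W=-g\,(x_1/a^2,x_2/a^2,z/b^2)$ on $\partial\Omega$, with a continuous function $g>0$;
\item $W_r<0$ in $\overline\Omega\cap\{r>0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathbf e$ be a vertical or horizontal unit vector and $\lambda>0$. A superscript $\lambda$ denotes composition with the reflection in $\{x\cdot\mathbf e=\lambda\}$. This reflection maps the cap $\Omega\cap\{x\cdot\mathbf e>\lambda\}$ into $\Omega$. Hence $W^\lambda\geq W$ in the cap implies $\rho^\lambda\ge\rho$ in $\{x\cdot\mathbf e>\lambda\}$. The quotient
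\[
Q_\lambda(x)=\frac{W^\lambda(x)-W(x)}{x\cdot\mathbf e-\lambda},
\]
with the value $-2\partial_{\mathbf e}W$ on the plane, is continuous in $(x,\lambda)$.

Let $\mathbf e=(0,0,1)$. Let $I$ be the set of $\lambda>0$ such that $\rho^\lambda\ge\rho$ in $\{z>\lambda\}$, with strict inequality on a set of positive measure. It contains $[b,\infty)$. For $\lambda\in I$ the function $W^\lambda-W=V^\lambda-V$ is the Green potential of $\rho^\lambda-\rho$ in the half space, so $Q_\lambda>0$ in $\{z\ge\lambda\}$. By compactness of the closed cap, $I$ is open.

Suppose that $(\lambda,\infty)\subset I$ with $0<\lambda<b$. Then $W_z<0$, $W^\lambda\ge W$ and $\rho^\lambda\ge\rho$ in $\{z>\lambda\}$. If $\rho^\lambda=\rho$ almost everywhere, then
\[
W(0,0,-b)=W(0,0,b+2\lambda)<W(0,0,b),
\]
which contradicts the boundary condition. Thus $I=(0,\infty)$. The same holds for $-\mathbf e$, so $W$ is even in $z$ and $W_z<0$ for $z>0$. It follows that $W>0$ in $\Omega$ and that $\rho$ is nonincreasing in $z$ for $z>0$. Hence $-W_z$ is positive and superharmonic in $\{z>0\}$, and comparison with a Green function gives (i). Assertion (ii) follows from (i) and the boundary condition.

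Now let $\mathbf e$ be horizontal and let $I$ be the set of $\lambda\in(0,a]$ such that $Q_\lambda>0$ on $\overline\Omega\cap\{x\cdot\mathbf e\ge\lambda\}$. It is relatively open, and it contains $a$ by (ii). If $(\lambda,a]\subset I$ with $0<\lambda<a$, then $W^\lambda-W$ is nonnegative and superharmonic in the cap, and positive on $\partial\Omega\cap\{x\cdot\mathbf e>\lambda\}$. The strong maximum principle, Hopf's lemma on the flat side, and (ii) on the rim give $\lambda\in I$. So $I=(0,a]$ for all horizontal $\mathbf e$. This gives (iii) and the axial symmetry of $W$ in $\Omega$. Then $\rho$, and hence $W$, is axially symmetric everywhere.
\end{proof}

We redefine $f=0$ on $(-\infty,0]$. By (ii) we have $\rho=f(W)$ in a neighborhood of $\overline\Omega$. The measure $df$ is finite and nonnegative, and it has the mass $f(0+)$ at $0$.

We shall use the following chain rule. Let $y$ be a $C^1$ function without critical points. Choose local $C^1$ coordinates $(t,\tilde x)$ with $t=y$ and write $dx=J\,dt\,d\tilde x$. For every smooth vector field $X$,
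\begin{equation}\label{chain}
X\big(f(y)\big)=(Xy)\,\mu,\qquad\text{where }\ \mu=J\,df(t)\,d\tilde x\ \ge0 .
\end{equation}
This follows by mollifying $f$.

\begin{lemma}\label{oblate}
We have $b<a$. With $c=(a^2-b^2)^{1/2}$,
\begin{align}
zW_r-rW_z&\ge0&&\text{in }\{z>0\},\label{lower}\\
zW_r-rW_z&\le-\frac{c^2}{a}W_z&&\text{in }\Omega\cap\{z>0\}.\label{upper}
\end{align}
\end{lemma}

\begin{proof}
Let $h=-W_z$ and $X=z\partial_1-x_1\partial_z$. By \eqref{chain} there is a Radon measure $\mu\geq0$ on $\{z>0\}$, carried by $\overline\Omega$, such that every linear combination $\varphi$ of $h$ and $XW$ solves $-\Delta\varphi=\varphi\mu$. The measure $\nu=h\mu=-\partial_z\rho$ is finite.

Let $O$ be either $\{x_1>0,\,z>0\}$ or $\Omega\cap\{z>0\}$. We claim that $\varphi\ge0$ in $O$ provided $\varphi^-$ vanishes on $\partial O$ and, in the first case, at infinity. We may assume $\nu(O)>0$. Let $\mathcal G$ be the Green operator of $O$. The positive superharmonic function $h$ is continuous on $\overline O$ and does not vanish identically on $\partial O$. So it has a positive harmonic minorant, and the Riesz decomposition gives $\mathcal G\nu<h$ in $O$. By symmetry of $\mathcal G$,
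\[
\int_O\mathcal G(\varphi^-\mu)\,d\nu=\int_O\frac{\mathcal G\nu}{h}\,\varphi^-\,d\nu<\infty .
\]
In particular $\mathcal G(\varphi^-\mu)\not\equiv\infty$. The function $\varphi+\mathcal G(\varphi^-\mu)$ is harmonic in $O\cap\{\varphi<0\}$, so the maximum principle gives $\varphi^-\le\mathcal G(\varphi^-\mu)$. Integration against $\nu$ shows that $\varphi^-=0$ $\nu$-almost everywhere. Then $\mathcal G(\varphi^-\mu)=0$, and the claim follows.

The function $XW=XV+\omega^2x_1z$ vanishes on the boundary of the quarter space, and $XV\to0$ at infinity. The claim gives \eqref{lower}. Now $XV$ is superharmonic in the quarter space, so $XV\geq 0$ and $XW\ge\omega^2x_1z>0$ there. On $\partial\Omega$ we have
\[
XW=g\,x_1z\Big(\frac1{b^2}-\frac1{a^2}\Big)=\frac{a^2-b^2}{a^2}\,x_1h .
\]
Hence $b<a$. The claim for $\varphi=(c^2/a)h-XW$ in $\Omega\cap\{z>0\}$ gives \eqref{upper}.
\end{proof}

\section{Continuation along level curves}\label{sec:cont}

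We regard $W$ as a function of $(r,z)$. In the $(r,\tau)$ plane we use the notation
\[
\Box=\partial_\tau^2-\partial_r^2-\frac1r\partial_r,\qquad D_\pm=\partial_\tau\pm\partial_r,\qquad\xi=r-\tau,\qquad\eta=r+\tau .
\]
Thus $D_+\xi=D_-\eta=0$, and
\begin{equation}\label{conj}
D_+D_-(\sqrt r\,\varphi)=\sqrt r\Big(\Box\varphi+\frac{\varphi}{4r^2}\Big).
\end{equation}

\subsection{The exterior potential}

Oblate spheroidal coordinates $\sigma>0$, $|\zeta|\le1$ are defined by
\[
r^2=(c^2+\sigma^2)(1-\zeta^2),\qquad z=\sigma\zeta ,
\]
and $\partial\Omega=\{\sigma=b\}$. The functions
\[
\arctan\frac c\sigma,\qquad\Big(\Big(1+\frac{3\sigma^2}{c^2}\Big)\arctan\frac c\sigma-\frac{3\sigma}c\Big)(3\zeta^2-1)
\]
are harmonic for $\sigma>0$ and vanish at infinity, see \cite[Chapter 2]{HM}. By the maximum principle neither vanishes identically on $\partial\Omega$. Since $V$ is an affine function of $\zeta^2$ on $\partial\Omega$, it is a linear combination of these two functions outside $\Omega$. Therefore
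\[
W=A_0(\sigma)+A_1(\sigma)z^2\qquad\text{for }\sigma\geq b,
\]
where $A_0$ and $A_1$ are real analytic on $(0,\infty)$ and vanish at $b$.

For $z=i\tau$ the relation between $r$ and $\sigma$ becomes
\begin{equation}\label{sigma}
r^2=c^2+\tau^2+\sigma^2+\frac{c^2\tau^2}{\sigma^2}.
\end{equation}
In $\{r>c+|\tau|\}$ it has the analytic solution
\[
\sigma=\tfrac12\sqrt{r^2-(c+\tau)^2}+\tfrac12\sqrt{r^2-(c-\tau)^2}.
\]
On this set we define $w^e=A_0(\sigma)-A_1(\sigma)\tau^2$. By analytic continuation $\Box w^e=-2\omega^2$.

We have $\sigma=b$ on the arc of hyperbola
\[
\Gamma:\quad r=R_0(\tau)=a\sqrt{1+\tau^2/b^2},\qquad0\le\tau<\tau_*=b^2/c .
\]
Along $\Gamma$ the coordinate $\xi$ decreases strictly from $a$ to $c$, and $\eta$ increases from $a$ to $\eta_*=(a^2+b^2)/c$. At the end point $(a^2/c,\tau_*)$ the hyperbola is tangent to the characteristic $\xi=c$. By \eqref{sigma}, $\sigma_r=b^3r/(b^4-c^2\tau^2)$ on $\Gamma$. Hence there are constants $g_0,g_1$ such that on $\Gamma$
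\begin{equation}\label{data}
w^e=0,\qquad w^e_r=-\frac{gr}{a^2},\qquad w^e_\tau=\frac{g\tau}{b^2},\qquad g=\frac{g_0+g_1\tau^2}{b^4-c^2\tau^2}.
\end{equation}
The same formula with $\tau^2=-z^2$ gives the function $g$ of Lemma \ref{sym}. The function $\tau/b^2-R_0(\tau)/a^2$ vanishes at $\tau_*$, so
\begin{equation}\label{inflow}
D_+w^e\ \text{ is bounded on }\Gamma .
\end{equation}
In contrast, $D_-w^e=g\,(\tau/b^2+r/a^2)$ is bounded on $\Gamma$ only if $g$ is constant.

\subsection{The level as a coordinate}

We use the following special case of \cite[Theorems 3 and 4]{KN}.

\begin{prop}[Koch and Nadirashvili]\label{KN}
Let $W$ be a $C^1$ weak solution of $\Delta W=H(W)$ in an open subset of $\R^3$, with $H$ bounded and measurable. Near a point where $\partial_1W\ne0$ write the level sets $\{W=t\}$ as graphs $x_1=\psi(x_2,z,t)$. Then $\psi$ and the restriction of $\nabla W$ to the graph extend holomorphically in $(x_2,z)$ to a complex ball, with a radius and a bound which are locally uniform in $t$.
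\end{prop}

Let $F=f-2\omega^2$. Suppose that $\Box w=F(w)$ and $w_r\neq0$. We write the level curve $w=t$ as $r=R(\tau,t)$, and consider $\alpha=D_+w$ and $\beta=D_-w$ as functions of $(\tau,t)$. A prime denotes the derivative in $\tau$ at fixed $t$. In these coordinates $D_+=\partial_\tau+\alpha\partial_t$ and $D_-=\partial_\tau+\beta\partial_t$. The equation reads
\begin{equation}\label{transport}
D_-\alpha=D_+\beta=S,\qquad S=F(t)+\frac{\alpha-\beta}{2R},
\end{equation}
and $Y=(R,\alpha,\beta)$ solves
\begin{equation}\label{system}
\alpha_t=\frac{S-\alpha'}\beta,\qquad\beta_t=\frac{S-\beta'}\alpha,\qquad R_t=\frac2{\alpha-\beta},\qquad R'=-\frac{\alpha+\beta}{\alpha-\beta}.
\end{equation}
The rough function $F$ now depends on an independent variable, and differentiation in $\tau$ does not affect it.

\begin{defn}
Let $\D\subset\C$ be a disc with real center and let $t_1>0$. A local solution is a bounded continuous map $Y:\D\times[0,t_1]\to\C^3$, holomorphic in $\tau$, such that
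\begin{enumerate}[(i)]
\item $R$, $\alpha$, $\beta$ and $\alpha-\beta$ are bounded away from zero;
\item $Y$ is real, $R>0$ and $\alpha<0<\beta$ for real $\tau$;
\item \eqref{system} holds, with the first three equations integrated in $t$.
\end{enumerate}
\end{defn}

By Cauchy's formula $Y$ and all its $\tau$ derivatives are locally Lipschitz. The system and its $\tau$ derivatives hold classically except on the countably many levels where $f$ jumps. For real $\tau$ the relation $w(R(\tau,t),\tau)=t$ defines a solution of $\Box w=F(w)$ with locally Lipschitz gradient. Since $|R'|<1$, the characteristics are transversal to the level curves. So we may integrate \eqref{transport}, and the equations obtained by differentiating in $\tau$, along every characteristic.

\begin{lemma}\label{germ}
Let $0<s<a$. The substitution $z=i\tau$ along the level curves of $W$ defines a local solution with $\D$ centered at $0$ and $t_1=W(s,0)$. For $t=0$ and small $\tau\geq0$ it agrees with $(R_0,D_+w^e,D_-w^e)$ on $\Gamma$.
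\end{lemma}

\begin{proof}
On the segment $\{z=0,\ s\le r\le a\}$ we have $W_r<0$, and $\Delta W=-F(W)$ holds near it. For small real $z$ and $\tau=-iz$, define $R$ by $W(R,z)=t$, and put $\alpha=iW_z+W_r$ and $\beta=iW_z-W_r$ at $(R,z)$. The chain rule gives \eqref{system} almost everywhere.

By Proposition \ref{KN}, $Y$ extends to a bounded function which is holomorphic in $\tau$ on a disc independent of $t$. It is continuous by Vitali's theorem, and (i) holds on a smaller disc. The integrated equations extend to this disc by the identity theorem. Since $R$ and $W_r$ are even in $z$ and $W_z$ is odd, $Y$ is real for real $\tau$. The last assertion holds because $W$ is $C^1$ across $\partial\Omega$.
\end{proof}

For $c<s<a$ let $\tau_s\in(0,\tau_*)$ be the time at which $\Gamma$ meets $\xi=s$. For $0<T<\tau_s$ put
\[
\cT(s,T)=\{(r,\tau):\ 0\le\tau\le T,\ s+\tau\le r\le R_0(\tau)\}.
\]
The union of these sets is $\cT=\{0\le\tau<\tau_*,\ c+\tau<r\le R_0(\tau)\}$.

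\begin{defn}
A continuation on $\cT(s,T)$ is a $C^1$ function $w$ which vanishes on $\Gamma$ and is given by a local solution near each time slice of $\cT(s,T)$. Near $\tau=0$ this local solution is required to be the one of Lemma \ref{germ}.
\end{defn}

Since $|R'|<1$, a continuation exists for small $T$, and each of its level curves runs back to $\tau=0$ within $\cT(s,T)$. By analyticity along the level curves, any two continuations agree on their common domain. For the same reason $\nabla w=\nabla w^e$ on $\Gamma$ for $\tau\leq T$. We extend $w$ by $w^e$ to the right of $\Gamma$ and obtain a $C^1$ function on $\{0\le\tau\le T,\ \xi\ge s\}$.

Returning to the variables $(r,\tau)$, we set
\[
u=w_\tau,\qquad v=rw_\tau+\tau w_r .
\]
By Lemma \ref{germ} and the formula for $w^e$, the limits
\[
u_1(r)=\lim_{\tau\to0}\frac u\tau=-\lim_{z\to0}\frac{W_z}z,\qquad v_1(r)=\lim_{\tau\to0}\frac v\tau=\lim_{z\to0}\frac{zW_r-rW_z}z
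\]
exist locally uniformly and define continuous functions of $r>0$. Lemmas \ref{sym} and \ref{oblate} give, for some $\delta>0$,
\begin{equation}\label{initial}
\begin{gathered}
u_1>0\ \text{ and }\ v_1\ge0\ \text{ on }(0,\infty),\\
u_1\ge\delta\ \text{ on }[c,\eta_*],\qquad v_1\le\frac{c^2}a\,u_1\ \text{ on }(0,a].
\end{gathered}
\end{equation}
For $(r,\tau)\in\overline\Gamma$ we define $N(r+\tau)=c^2r/a^2$, and we put $N(\eta)=c^2/a$ for $\eta\le a$. The function $N$ is continuous and nondecreasing, and $N(\eta)<N(\eta_*)=c$ for $\eta<\eta_*$. By \eqref{data},
\begin{equation}\label{onGamma}
v=N(\eta)\,u\qquad\text{on }\Gamma .
\end{equation}

\section{Estimates for the wave equation}\label{sec:est}

\subsection{The level curves remain noncharacteristic}

\begin{prop}\label{apriori}
There is a constant $C_0$, independent of $s$ and $T$, such that every continuation satisfies on $\cT(s,T)$
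\[
|\alpha|+|\beta|\le C_0,\qquad u\ge\delta\tau,\qquad0\le v\le N(\eta)\,u .
\]
\end{prop}

\begin{proof}
\noindent{\bf Step 1: The gradient bound.}
We follow the characteristics backward from a point of $\cT(s,T)$. The line $\xi=\mathrm{const}$ stays in $\cT(s,T)$ until it reaches $\tau=0$. The line $\eta=\mathrm{const}$ does so until it reaches $\tau=0$ or $\Gamma$. On $\tau=0$ both $\alpha$ and $\beta$ are bounded, and on $\Gamma$ the function $\alpha$ is bounded by \eqref{inflow}. Since $F$ is bounded, $R\ge c$ and $\tau\le\tau_*$, the first estimate follows from \eqref{transport} and Gronwall's inequality.

\medskip
\noindent{\bf Step 2: Positivity of $u$ and $v$.}
Since $w_r<0$ on $\Gamma$, the equation $\Box w=f(w)-2\omega^2$ also holds across $\Gamma$. Further to the right, $\Box w=-2\omega^2$. The measure in \eqref{chain} is
\[
\mu=|w_r|^{-1}\,df(t)\,d\tau,
\]
carried by $\cT(s,T)$. It does not charge characteristics. For continuous $\varphi\ge0$ and $\theta\leq T$,
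\begin{equation}\label{slices}
\int_{\{\tau<\theta\}}\varphi\,d\mu\le C\int_0^\theta\max_{s+\tau\le r\le R_0(\tau)}\varphi(r,\tau)\,d\tau .
\end{equation}
This constant may depend on $s$ and $T$.

We extend $u$ and $v$ by zero to $\tau<0$. Time translations and Lorentz boosts commute with the wave operator in two space dimensions. Hence, in the sense of distributions on $\{\tau<T,\ \xi>s\}$,
\begin{equation}\label{linear}
\Box u=u\mu+u_1\delta_0(\tau),\qquad\Box v+\frac v{r^2}=v\mu+v_1\delta_0(\tau).
\end{equation}
The Dirac terms follow from the convergence of $u/\tau$ and $v/\tau$, by cutting off at $\tau\sim\varepsilon$ and letting $\varepsilon\to0$.

If $(r,\psi)$ are polar coordinates in $\R^2$, then \eqref{linear} are wave equations for $u$ and $v\cos\psi$. Their domain contains the backward light cone of each of its points. Let $\varphi=u$ and $j=0$, or $\varphi=v$ and $j=1$. Poisson's formula gives, almost everywhere,
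\begin{equation}\label{poisson}
\varphi(r,\tau)=\int E_j(r,\tilde r,\tau)\varphi_1(\tilde r)\,d\tilde r+\int_{\{\tilde\tau<\tau\}}E_j(r,\tilde r,\tau-\tilde\tau)\,\varphi\,d\mu(\tilde r,\tilde\tau),
\end{equation}
where
\[
E_j(r,\tilde r,\theta)=\frac{\tilde r}{2\pi}\int_{-\pi}^\pi\cos(j\psi)\,\big(\theta^2-r^2-\tilde r^2+2r\tilde r\cos\psi\big)_+^{-1/2}\,d\psi .
\]
The kernel vanishes for $|r-\tilde r|>\theta$. Only values $\theta<r$ occur. So for $|r-\tilde r|<\theta$ the expression in parentheses is $2r\tilde r(\cos\psi-\cos\psi_0)$ with $0<\psi_0<\pi/2$. For $|\psi|<\psi_0$ we have $\cos(j\psi)>0$ and $\cos\psi-\cos\psi_0\ge2\pi^{-2}(\psi_0^2-\psi^2)$. Since $\tilde r<2r$, it follows that $0\le E_j\le C$.

Let $m(\tau)$ be the maximum of $\varphi^-$ on the slice of $\cT(s,T)$ at time $\tau$. By \eqref{initial}, \eqref{slices} and \eqref{poisson} we have $m(\tau)\le C\int_0^\tau m$, so $m=0$. Thus $u,v\ge0$ on $\cT(s,T)$. Finally, $\int E_0(r,\tilde r,\tau)\,d\tilde r=\tau$, and for $(r,\tau)\in\cT$ only points $\tilde r\in[c,\eta_*]$ contribute. Hence $u\ge\delta\tau$.

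\medskip
\noindent{\bf Step 3: The upper bound for $v$.}
Fix $\eta_0\in[a,\eta_*)$ and put $\kappa=N(\eta_0)$ and $\Phi=\sqrt r\,(\kappa u-v)$. It suffices to show that $\Phi\ge0$ on
\[
\cT_0=\cT(s,T)\cap\{\eta\le\eta_0\}.
\]
By \eqref{onGamma} and Step 2 this holds on $\Gamma\cap\cT_0$. By \eqref{conj} and \eqref{linear},
\begin{equation}\label{Phi}
D_+D_-\Phi=\Phi\mu+\frac{\kappa u+3v}{4r^{3/2}}+\sqrt r\,(\kappa u_1-v_1)\,\delta_0(\tau).
\end{equation}
The last two terms are nonnegative on $\cT_0$, by Step 2 and \eqref{initial}.

Let $p\in\cT_0$ have the characteristic coordinates $(\xi_p,\eta_p)$. We follow the line $\eta=\eta_p$ backward to the first point $q$ on $\Gamma$ or on $\tau=0$. Then $\Phi(q)\ge0$. Consider the rectangle
\[
\Pi=\{\xi_p<\xi<\xi_q,\ \xi_p<\eta<\eta_p\}.
\]
Its part in $\tau\ge0$ lies in $\cT_0$, because $\xi$ decreases and $\eta$ increases along $\Gamma$. Two of its corners are $p$ and $q$. The other two lie in $\tau\le0$, where $\Phi=0$. Integration of \eqref{Phi} over $\Pi$ gives
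\[
\Phi(p)=\Phi(q)+\frac12\int_\Pi D_+D_-\Phi\ \ge\ -\frac12\int_\Pi\Phi^-\,d\mu .
\]
As in Step 2, the maximum $m(\tau)$ of $\Phi^-$ on the slices of $\cT_0$ satisfies $m(\tau)\le C\int_0^\tau m$. Hence it vanishes.
\end{proof}

Since $v=\xi u+\tau\alpha$ and $\alpha+\beta=2u$, the proposition implies
\begin{equation}\label{key}
\tau|\alpha|\ge\big(\xi-N(\eta)\big)\,u,\qquad\text{with equality on }\Gamma,
\end{equation}
and therefore
\begin{equation}\label{nonchar}
(s-c)\,\delta\le|\alpha|\le\beta\le C_0\qquad\text{on }\cT(s,T).
\end{equation}

\subsection{Propagation of analyticity}

\begin{prop}\label{global}
For all $s\in(c,a)$ and $T\in(0,\tau_s)$ there is a continuation on $\cT(s,T)$.
\end{prop}

\begin{proof}
Fix $s$ and consider a continuation on $\cT(s,T)$. The constants below may depend on $s$, but not on $T$. By \eqref{nonchar}, $Y$ takes values in a fixed compact set on which the denominators in \eqref{system} do not vanish. Let $M_n(\theta)$ be the maximum over $\cT(s,T)\cap\{\tau\le\theta\}$ of the moduli of the components of $Y^{(n)}/n!$, with derivatives taken in $\tau$ at fixed $t$. On $\tau=0$ and on $\Gamma\cap\{\tau\le T\}$ these components are bounded by $A^n$ for $n\ge1$ and some $A$. This follows from Lemma \ref{germ}, \eqref{data} and $\tau_s<\tau_*$.

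\medskip
\noindent{\bf Step 1: First derivatives.}
From \eqref{system} we obtain
\[
D_-\alpha'=S'-\frac{(S-\alpha')\beta'}\beta,\qquad D_-\Big(1-\frac\alpha\beta\Big)=-\Big(1-\frac\alpha\beta\Big)\frac{\beta'}\beta .
\]
The quadratic terms cancel in the derivative of the product:
\[
D_-\Big[\Big(1-\frac\alpha\beta\Big)\alpha'\Big]=\Big(1-\frac\alpha\beta\Big)\Big(S'-\frac{S\beta'}\beta\Big).
\]
The same identity holds with $D_+$ in place of $D_-$ and with $\alpha$ and $\beta$ interchanged, $S$ being unchanged. The factors $1-\alpha/\beta$ and $1-\beta/\alpha$ lie between $1$ and $C$. Moreover $|R'|<1$ and $|S'|\le C(1+|\alpha'|+|\beta'|)$. Integration along characteristics and Gronwall's inequality give $M_1\le K$ for some $K\ge1$.

\medskip
\noindent{\bf Step 2: Higher derivatives.}
For $n\ge2$,
\[
D_-\alpha^{(n)}=\beta\Big[\Big(\frac S\beta\Big)^{(n)}-\sum_{j=1}^n\binom nj\Big(\frac1\beta\Big)^{(j)}\alpha^{(n+1-j)}\Big].
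\]
There is an analogous equation for $D_+\beta^{(n)}$, and the last equation of \eqref{system} gives the derivative of $R^{(n)}$ along level curves.

Let $\cM=\sum_{n\ge1}M_n\lambda^n$ be a formal power series. We write $\ll$ for coefficientwise inequality and $[\,\cdot\,]_n$ for the coefficient of $\lambda^n$. For fixed $t$ the functions $S/\beta$, $S/\alpha$, $1/\beta$, $1/\alpha$ and $(\alpha+\beta)/(\alpha-\beta)$ are holomorphic in $Y$ on a fixed neighborhood of its range, with bounds independent of $t$. By Cauchy's estimate each such function $H$ satisfies
\[
\sum_{n\geq1}\frac{|H(Y)^{(n)}|}{n!}\,\lambda^n\ll\frac{C\cM}{1-C\cM}.
\]
We integrate along characteristics and level curves and find
\begin{equation}\label{rec}
M_n(\theta)\le A^n+C\int_0^\theta\Big[\frac{\cM\,(1+\partial_\lambda\cM)}{1-C\cM}\Big]_n\,d\tau,\qquad n\ge2 .
\end{equation}
The integrand is a polynomial in $M_1,\dots,M_n$ with nonnegative coefficients, and it is affine in $M_n$.

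With this $C$, put $\gamma=144\,CK$ and $L(\tau)=L_0e^{\gamma\tau}$. Here $L_0\ge32\,CK$ is so large that $4n^2A^n\le L_0^{n-1}$ for all $n\ge2$. We claim that
\begin{equation}\label{analytic}
M_n(\tau)\le\frac{KL(\tau)^{n-1}}{n^2},\qquad n\geq1 .
\end{equation}
The series $\Theta(x)=\sum_{n\ge1}x^n/n^2$ satisfies $\Theta^2\ll16\,\Theta$, and hence $\Theta\,\Theta_x\ll8\,\Theta_x$. If we replace $\cM$ by $KL^{-1}\Theta(L\lambda)$, then $\cM/(1-C\cM)\ll2KL^{-1}\Theta(L\lambda)$, and the integrand in \eqref{rec} is at most
\[
2KL^{n-1}\Big(\frac1{n^2}+\frac{8K}{n+1}\Big)\le\frac{18K^2L^{n-1}}n .
\]
Let $n\ge2$ and assume \eqref{analytic} for all smaller indices. Since $M_n(T)$ is finite, there is a smallest $m\ge1$ with $M_n\le mKL^{n-1}/n^2$ on $[0,T]$. Then \eqref{rec} gives
\[
M_n\le A^n+m\,\frac{18\,CK^2L^{n-1}}{\gamma\,n(n-1)}\le\frac m2\,\frac{KL^{n-1}}{n^2}.
\]
So $m=1$, which proves \eqref{analytic}.

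\medskip
\noindent{\bf Step 3: Extension.}
Let $t_1=w(s+T,T)$. By \eqref{nonchar} and \eqref{analytic} there is $\varepsilon>0$, independent of $T$, such that the Taylor series of $Y$ at $\tau=T$ converges uniformly for $|\tau-T|\le\varepsilon$ and $0\leq t\le t_1$, and such that $R$, $\alpha$, $\beta$ and $\alpha-\beta$ stay away from zero there. By the identity theorem the sum is a local solution, and $R(\tau,0)=R_0(\tau)$. Since $|R'|<1$, we have $R(\tau,t_1)\le s+\tau$ for $\tau\ge T$. Thus $w$ extends to a continuation on $\cT(s,\tilde T)$ for every $\tilde T<\min(T+\varepsilon,\tau_s)$. Finitely many such steps prove the proposition.
\end{proof}

\section{The characteristic point}\label{sec:end}

\subsection{Proof of Theorem \ref{thm3}}\label{sub:proof}

We already know that $b<a$ and that $W>0$ in $\Omega$. By Proposition \ref{global} and uniqueness, $w$ is defined on all of $\cT$. By Proposition \ref{apriori} its gradient is bounded there. In particular $D_-w^e$ is bounded on $\Gamma$. So $g$ is constant on $\Gamma$ and on $\partial\Omega$, by \eqref{data}. The polynomial
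\[
W_0=\frac g2\Big(1-\frac{r^2}{a^2}-\frac{z^2}{b^2}\Big)
\]
therefore has the same Cauchy data on $\partial\Omega$ as $W$. It solves $\Delta W_0=2\omega^2-f_0$ with
\[
f_0=2\omega^2+g\Big(\frac2{a^2}+\frac1{b^2}\Big)>0 .
\]
The divergence theorem gives
\begin{equation}\label{mean}
\int_\Omega\big(f(W)-f_0\big)\,dx=0 .
\end{equation}
We shall prove that $f(0+)=f_0$. Then $f(W)\ge f_0$ in $\Omega$ by monotonicity, and \eqref{mean} forces $f=f_0$ on $(0,\max_{\overline\Omega}W)$.

Let $w_0(r,\tau)=W_0(r,i\tau)$. The difference $w-w_0$ has zero Cauchy data on $\Gamma$. If we extend it by zero to the right of $\Gamma$, then $\Box(w-w_0)=(f(w)-f_0)1_\cT$ for $\tau>0$ and $c<\xi<a$. Put
\[
Z=\sqrt r\,\partial_\tau(w-w_0)\ \text{ in }\cT,\qquad Z=0\ \text{ elsewhere}.
\]
This function is bounded and continuous in the strip $c<\xi<a$.

Since $D_+w=\alpha<0$, we can use $(\xi,t)$ as coordinates in $\cT$, and $dr\,d\tau=|\alpha|^{-1}d\xi\,dt$. We define
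\[
k(\xi,t)=\frac{\sqrt r\,u}{|\alpha|}\quad\text{for }0\le t\le W(\xi,0),
\]
and $k=0$ for larger $t$. By \eqref{conj} and by \eqref{chain}, applied to $f$ and to $f_01_{(0,\infty)}$,
\[
D_+D_-Z=k\,d\xi\,\big(df-f_0\delta_0\big)(t)+\frac Z{4r^2}+\sqrt r\Big(u_1-\frac g{b^2}\Big)\delta_0(\tau).
\]
We test with a function $\chi(\xi)$, where $\chi\in C_0^\infty(c,a)$. This is permitted since the part of $\cT$ over the support of $\chi$ is compact. The left hand side gives zero, because $D_+\chi(\xi)=0$. The function $u_1$ is bounded on $[c,a]$. Hence, for almost every $\xi\in(c,a)$,
\begin{equation}\label{balance}
\Big|\big(f_0-f(0+)\big)\,k(\xi,0)-\int_{(0,\infty)}k(\xi,t)\,df(t)\Big|\le C,
\end{equation}
with $C$ independent of $\xi$.

By \eqref{key},
\begin{equation}\label{kernel}
k\le\frac{\sqrt r\,\tau}{\xi-N(\eta)},\qquad\text{with equality for }t=0 .
\end{equation}
This has three consequences.
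\begin{enumerate}[(i)]
\item The right hand side of \eqref{kernel} increases with $\tau$ along each line $\xi=\mathrm{const}$. Hence $0\le k(\xi,t)\le k(\xi,0)$.
\item As $\xi\to c$ on $\Gamma$ we have $\tau\to\tau_*$ and $N(\eta)\to c$. Hence $k(\xi,0)\to\infty$.
\item Fix $t>0$. Since $|D_+w|\le C_0$, it takes at least the time $t/C_0$ to reach $\Gamma$ from the level $t$ along a line $\xi=\mathrm{const}$. So $\eta\le\eta_*-2t/C_0$ on this level, and $\xi-N(\eta)$ is bounded below by a positive constant there. Hence $k(\xi,t)$ remains bounded as $\xi\to c$.
\end{enumerate}
We divide \eqref{balance} by $k(\xi,0)$ and let $\xi\to c$. Dominated convergence gives $f(0+)=f_0$. \qed

\subsection{Theorem \ref{thm3} implies Theorems \ref{thm1} and \ref{thm2}}

Theorem \ref{thm1} is the case $B=\Omega$ of Theorem \ref{thm2}. In the setting of Theorem \ref{thm2} we choose the constant in \eqref{W} so that $W=0$ on $\partial\Omega$. Consider the upward vertical ray from a highest point of $\overline B$. Along it $W_z=V_z\le0$. The ray starts on $\partial B$ and meets $\partial\Omega$, so $t_0\ge0$. In $\Omega\setminus\overline B$ the function $W$ is subharmonic, with boundary values $0$ or $t_0$. Therefore $W\le t_0$ in $\Omega\setminus B$.

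We extend $f$ by zero to $(-\infty,t_0]$ and make it constant above $\max_{\overline B}W$. Then $\rho=f(W)$ throughout $\Omega$, and Theorem \ref{thm3} applies. It shows that $b<a$ and that $\rho=f(W)>0$ everywhere in $\Omega$, so $B=\Omega$. By Lemma \ref{sym} the maximum of $W$ in $\overline\Omega$ is attained only at the origin. Hence $\rho$ is constant in $\Omega\setminus\{0\}$. \qed

\end{document}
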